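\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sD}{\mathscr D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\title[A short proof that the ordinary Fried conjecture fails]
{A short proof that the ordinary Fried conjecture fails near hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Becker and Lawton disproved the ordinary Fried conjecture for real analytic
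metrics close to a hyperbolic metric in dimension three. We give a short
proof of their theorem. A Hartogs argument shows that the dynamical
determinants are jointly holomorphic in the spectral, character and metric
parameters. Weierstrass preparation and the first variation of length then
do the work of dynamical torsion and of resolvent perturbation theory.
\end{abstract}
\maketitle

\section{The statement}
We reprove the theorem of Becker and Lawton~\cite{BL} that a torsion identity
predicted by Fried~\cite{Fried95} can fail in variable negative curvature.
Let $(\Sigma,g)$ be a closed oriented negatively curved three-manifold and
let $\chi:\pi_1(\Sigma)\to U(1)$ be a character. The Ruelle zeta function is
the product
\[
 Z_{g,\chi}(s)=\prod_{\gamma}\bigl(1-\chi(\gamma)e^{-s\ell_g(\gamma)}\bigr),
 \qquad \re s\gg1,
\]
over the primitive oriented closed geodesics, with lengths $\ell_g(\gamma)$.
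It continues meromorphically to $\mathbb C$~\cite{GLP,DZ}. The character is
\emph{acyclic} if all the groups $H^k(\Sigma;\chi)$ vanish. Its Ray--Singer
torsion $T_\chi(\Sigma)$ is then the same for all metrics~\cite{RS}, and the
conjectured identity is
\begin{equation}\label{Fried}
 |Z_{g,\chi}(0)|=T_\chi(\Sigma)^2 .
\end{equation}
The left side is the \emph{ordinary value}: one fixes $g$ and $\chi$,
continues in $s$, and then sets $s=0$. Let $\mathbf1$ denote the trivial
character.

\begin{theorem}[Becker--Lawton]\label{main}
On some closed oriented hyperbolic three-manifold $(\Sigma,g_0)$ there are
real analytic metrics $g_j$ of negative curvature and acyclic unitary line
characters $\chi_j$ with the following properties. We have $g_j\to g_0$ in
$C^\infty$ and $\chi_j\to\mathbf1$, each $Z_{g_j,\chi_j}$ is holomorphic at
zero, and
\[
 \frac{|Z_{g_j,\chi_j}(0)|}{T_{\chi_j}(\Sigma)^2}\longrightarrow0 .
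\]
In particular \eqref{Fried} is false for all large $j$.
\end{theorem}

Fried~\cite{Fried86} proved \eqref{Fried} for hyperbolic metrics.
Dang--Guillarmou--Rivi\`ere--Shen~\cite{DGRS} extended it to a neighborhood
of the hyperbolic metric that depends on $\chi$.
Ceki\'c--Delarue--Dyatlov--Paternain~\cite{CDDP} showed that for
$\chi=\mathbf1$ and $b_1(\Sigma)>0$ some resonances leave the origin under a
generic conformal perturbation. Becker and Lawton balance this motion
against the motion caused by a small twist, so that a resonance sits at zero
for an acyclic character. We keep their construction and, like them, take
the results of~\cite{CDDP} as input.

Their proof controls the resonances by perturbation theory on anisotropic
spaces. It controls the remaining factor of the zeta function by the
dynamical torsion of Chaubet--Dang~\cite{CD} and a variation formula for
finite-dimensional torsion. We replace both steps by Lemma~\ref{holom},
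which says that the dynamical determinants are holomorphic in all the
parameters. Its proof uses an ordinary differential equation and the fact
that each determinant is entire for fixed parameters. Given the lemma, the
remaining factor is a holomorphic unit and needs no estimate. The identity
theorem gives the cancellation at the crossing, so the cohomology of the
resonance complex is not needed. A positivity argument replaces the
expansion of the determinants into infinitely many Selberg factors, and the
sign of the conformal variation plays no role. As in~\cite{BL}, we leave
open whether $Z_{g_j,\chi_j}(0)$ is actually zero.

Section~\ref{sec:det} proves the holomorphy and factors the zeta function
near the origin. Section~\ref{sec:value} locates the crossing and proves the
theorem. Appendix~\ref{app} chooses the manifold and the conformal factor,
and states the published results that we use. It does not depend on the
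arguments of those two sections, and no result of~\cite{BL} is assumed.

\smallskip
\noindent\textbf{AI statement.} This note was written by a language model.
It has not been formally verified.

\noindent\textbf{Acknowledgment.} The two-parameter family, the
factorization \eqref{divisor} with its proof by the operator $D$, and the
final cancellation come from~\cite{BL}. That paper credits the cancellation
and the divisibility of $e_1$ by $\theta^2\tau$ to earlier work of Lawton.
Katok--Knieper--Pollicott--Weiss~\cite{KKPW} applied Hartogs-type theorems
to zeta functions of Anosov flows in their work on entropy, and the
extension step in Lemma~\ref{holom} is a special case of classical results
on separate analyticity~\cite{Siciak}. Local constancy of the value at zero,
and its proof by a variation formula, are due to~\cite{DGRS}. The rotation
symmetry used in Proposition~\ref{factor} appears in~\cite{CDDP}, whose
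Section~4 also obtains the nonzero speed in Lemma~\ref{variation} by a
different method.

\section{The determinants and their small zeros}\label{sec:det}
Fix a closed oriented hyperbolic three-manifold $(\Sigma,g_0)$ with
$b_1(\Sigma)=1$, a real harmonic one-form $\omega\ne0$, and the real analytic
function $b$ chosen in Appendix~\ref{app}. For small real $\theta$ and
$\tau$, of either sign, put
\[
 g_\tau=e^{-2\tau b}g_0,\qquad
 \chi_\theta(\gamma)=e^{-i\theta\int_\gamma\omega},\qquad
 d_\theta=d+i\theta\omega\wedge,\qquad
 Z(s,\theta,\tau)=Z_{g_\tau,\chi_\theta}(s).
\]
Each $g_\tau$ is real analytic and negatively curved, and $\chi_\theta$ is
acyclic for $\theta\ne0$ by Appendix~\ref{app}.

From now on $\gamma$ runs over all nontrivial conjugacy classes of
$\pi_1(\Sigma)$. Each contains one closed $g_\tau$-geodesic, which covers a
primitive geodesic $\gamma^\#$ exactly $n_\gamma$ times. Let
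$\ell_\gamma(\tau)$ be its length and $\cP_\gamma(\tau)$ its linearized
return map. At $\tau=0$ the eigenvalues of $\cP_\gamma$ are
$e^{\pm\ell_\gamma\pm i\phi_\gamma}$, where $\phi_\gamma$ is the holonomy
angle, so
\begin{equation}\label{hypdet}
 \det(\Id-\cP_\gamma(0))
 =e^{2\ell_\gamma}|1-e^{-\ell_\gamma+i\phi_\gamma}|^4 .
\end{equation}
By hyperbolicity this determinant never vanishes as $\tau$ varies, so it
stays positive. For $k=0,1,2$ and $\re s\gg1$ define
\begin{equation}\label{Dk}
 \sD_k(s,\theta,\tau)=\exp\Bigl(-\sum_\gamma
 \frac{\chi_\theta(\gamma)e^{-s\ell_\gamma}}{n_\gamma}\,
 \frac{\tr\Lambda^k\cP_\gamma}{\det(\Id-\cP_\gamma)}\Bigr).
\end{equation}
Since $\cP_\gamma$ is a symplectic $4\times4$ matrix,
$\det(\Id-\cP_\gamma)=2-2\tr\cP_\gamma+\tr\Lambda^2\cP_\gamma$. Hence
\begin{equation}\label{quotient}
 Z=\sD_0^2\,\sD_2/\sD_1^2 .
\end{equation}

Let $M$ be the unit tangent bundle of $g_\tau$, with contact form $\alpha$
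and geodesic vector field $X$. Functions and forms on $\Sigma$ are pulled
back to $M$ without change of notation. Put
$L=d_\theta\iota_X+\iota_Xd_\theta$, and call a form $u$ \emph{horizontal}
if $\iota_Xu=0$. Let $\cR^k_\lambda$ be the space of horizontal
distributional $k$-forms that are killed by a power of $L+\lambda$ and have
wavefront set in the dual unstable bundle $E_u^*$. For fixed real
parameters, the trace formula \ref{trace} shows that $\sD_k$ is entire in
$s$ and that
\begin{equation}\label{orders}
 \ord_{s=\lambda}\sD_k=\dim\cR^k_\lambda .
\end{equation}

\begin{lemma}\label{holom}
For some $\varepsilon>0$, the functions $\sD_k$ extend holomorphically to
$\mathbb C\times B$, where
$B=\{(\theta,\tau)\in\mathbb C^2:|\theta|,|\tau|<\varepsilon\}$. The
extensions are even in $\theta$ and real at real points.
\end{lemma}
\begin{proof}
We first continue each term of \eqref{Dk} to complex $\tau$. All constants,
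including $\varepsilon$, will be independent of $\gamma$. Write
$\ell=\ell_\gamma(0)$. Parametrize the hyperboloid $\mathbb H^3$ by
$(\rho\cosh x,\rho\sinh x,y)$, where $x\in\mathbb R$, $y\in\mathbb R^2$ and
$\rho^2=1+y\cdot y$. We place these coordinates so that a deck
transformation in the class $\gamma$ is $(x,y)\mapsto(x+\ell,Uy)$ with
$U\in SO(2)$. A graph $y=y(x)$ has $g_\tau$-length $\int\mathcal L\,dx$,
where
\[
 \mathcal L=e^{-\tau b(x,y)}
 \bigl(\rho^2+y'\cdot y'-(y\cdot y')^2/\rho^2\bigr)^{1/2}.
\]
At $\tau=0$ this is $1+\frac12(y\cdot y+y'\cdot y')$ up to terms of order
four. The Euler--Lagrange equation therefore has the form
\[
 y''=y+F(x,y,y',\tau),\qquad F=O(|\tau|+|y|^2+|y'|^2),\qquad
 \partial_{(y,y')}F=O(|\tau|+|y|+|y'|).
\]
Up to deck transformations and shifts in $x$, our charts form a compact
family, and $b$ is real analytic. So $\mathcal L$ and $F$ extend
holomorphically to a fixed complex ball in $(y,y',\tau)$, with these bounds
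uniform in $x$ and $\gamma$. For a suitable $C$, small $\varepsilon$ and
complex $|\tau|<\varepsilon$, the map
\[
 y\longmapsto-\tfrac12e^{-|\cdot|}*F(\cdot,y,y',\tau)
\]
is thus a contraction of the ball of radius $C\varepsilon$ in
$C^1_b(\mathbb R;\mathbb C^2)$. Its fixed point $y_\tau$ solves the
equation. Iterating from $y=0$ shows that $y_\tau$ is holomorphic in $\tau$,
is real for real $\tau$, and satisfies $y_\tau(x+\ell)=Uy_\tau(x)$. For real
$\tau$ its graph projects to the closed $g_\tau$-geodesic in the class
$\gamma$. Hence $\ell_\gamma(\tau)=\int_0^\ell\mathcal L\,dx$ is
holomorphic, and $|\ell_\gamma(\tau)-\ell|\le\ell/2$ if $\varepsilon$ is
small.

The return map sends $(\eta,\eta')(0)$ to $(U^{-1}\eta,U^{-1}\eta')(\ell)$,
where $\eta$ solves the equation linearized at $y_\tau$. That equation gives
$|\eta''-\eta|=O(\varepsilon)(|\eta|+|\eta'|)$. So $\cP_\gamma(\tau)$ is
holomorphic and has norm at most $e^{2\ell}$. Moreover
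$q=\re(\bar\eta\cdot\eta')$ satisfies
\[
 q'\ge\tfrac12(|\eta|^2+|\eta'|^2)\ge|q| .
\]
Start from an eigenvector of $\cP_\gamma(\tau)$ with eigenvalue $\nu$. Then
$q$ is strictly increasing and $q(\ell)=|\nu|^2q(0)$, so $q$ has no zero on
$[0,\ell]$. It follows that
$\bigl|\log|\nu|^2\bigr|=\bigl|\int_0^\ell q'/q\bigr|\ge\ell$. Thus
$|\det(\Id-\cP_\gamma(\tau))|\ge(1-e^{-\ell/2})^4$, which is bounded below.

For $s_0>0$, $|s-s_0|<1$ and $(\theta,\tau)\in B$, the term indexed by
$\gamma$ in \eqref{Dk} is now $O(e^{(C'-s_0/2)\ell})$. There are
$O(e^{2T})$ classes with $\ell\le T$. So for large $s_0$ the series
converges uniformly, and $\sD_k$ is holomorphic and bounded by some $A$ on
$\{|s-s_0|<1\}\times B$.

We next extend in $s$. Write $\sD_k=\sum_n a_n(\theta,\tau)(s-s_0)^n$. By
Cauchy's estimate, the plurisubharmonic functions
$v_n=n^{-1}\log(|a_n|/A)$ are nonpositive. At real points of $B$ they tend
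to $-\infty$, because $\sD_k$ is then entire in $s$.

If nonpositive subharmonic functions on a disk tend to $-\infty$ on a
diameter, then they do so at every point. Indeed, at a point of a slightly
smaller half-disk each is at most its integral over the straight side
against harmonic measure, and Fatou's lemma applies. Using this first in
$\theta$ for real $\tau$, and then in $\tau$, we get $v_n\to-\infty$
everywhere on $B$. The convergence is locally uniform. To see this, let
$K\subset B$ be a small ball of radius $r$. For $p\in K$, the mean value
inequality on the ball of radius $2r$ about $p$ gives
$v_n(p)\le(16\vol K)^{-1}\int_Kv_n$, and this tends to $-\infty$ by Fatou's
lemma. The Taylor series therefore converges locally uniformly on
$\mathbb C\times B$.

Finally, $\gamma^{-1}$ has the same length as $\gamma$. Its return map is
similar to $\cP_\gamma^{-1}$, which has the same eigenvalues as
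$\cP_\gamma$. So we may replace $\chi_\theta(\gamma)$ in \eqref{Dk} by
$\cos(\theta\int_\gamma\omega)$. This gives both symmetries.
\end{proof}

By \eqref{orders} and \ref{jordan}, the functions $\sD_k(\cdot,0,0)$ vanish
at zero to orders $1,2,4$ for $k=0,1,2$. We shrink $B$ and apply the
Weierstrass preparation theorem. On the product of $B$ with a small disk in
$s$, each $\sD_k$ is a nonvanishing holomorphic function times a monic
polynomial $P_k(s)$. The degrees are $1,2,4$, and all roots lie in the disk.
The coefficients are holomorphic on $B$ and vanish at the origin. By
uniqueness of the preparation, they are even in $\theta$ and real at real
points. Put $\kappa=\|\omega\|_{L^2}^2/\vol(\Sigma)>0$.

\begin{proposition}\label{factor}
There are holomorphic functions $c,t,e_1,e_2$ on $B$, even in $\theta$ and
real at real points, such that
\[
 P_0=s-c,\qquad P_1=(s-c)(s-t),\qquad P_2=P_1Q,\qquad Q=s^2-e_1s+e_2 .
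\]
Hence, with $G$ holomorphic and nonvanishing near the origin of
$\mathbb C^3$,
\begin{equation}\label{divisor}
 Z(s,\theta,\tau)=G(s,\theta,\tau)\,\frac{(s-c)(s^2-e_1s+e_2)}{s-t}.
\end{equation}
On the two axes,
\begin{align}
 c=t&=-\tfrac\kappa2\theta^2+o(\theta^2),& Q&=s^2-c^2
   &&\text{if }\tau=0,\label{axis1}\\
 c&=0,& Q&=s^2&&\text{if }\theta=0.\label{axis2}
\end{align}
\end{proposition}
\begin{proof}
For real parameters, the operator $Du=d_\theta u-\alpha\wedge Lu$ preserves
horizontal forms and the wavefront condition, and commutes with $L$. From
$d_\theta^2=0$ we get $D^2u=-d\alpha\wedge Lu$. Wedging with $d\alpha$ is
injective on horizontal forms of degrees zero and one, and $L$ is invertible
on $\cR^k_\lambda$ when $\lambda\ne0$. So $D$ embeds $\cR^k_\lambda$ in
$\cR^{k+1}_\lambda$ for $k=0,1$, and
\begin{equation}\label{monotone}
 \ord_\lambda\sD_0\le\ord_\lambda\sD_1\le\ord_\lambda\sD_2
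 \qquad(\lambda\ne0).
\end{equation}

Define $c$ by $P_0=s-c$. Take $\tau=0$ and a small real $\theta\ne0$. Let
$\mu$ be the small Laplace eigenvalue in \eqref{mu}, and let $S_0,S_1$ be
the Selberg functions in \eqref{selberg}. By \eqref{hypdet}, the terms in
the series for $\log\sD_0(s)-\log S_0(s+2)$ are
$O(e^{-(\re s+3)\ell_\gamma})$, so this series converges for $\re s>-1$.
The two functions thus have the same zeros there, and \ref{hyp} gives
\[
 c=-1+\sqrt{1-\mu}=-\tfrac\kappa2\theta^2+o(\theta^2)\ne0 .
\]

We claim that $\sD_1(s,\theta,0)\ge0$ for real $s$. At $(x,v)\in M$, Jacobi
fields identify $\ker\alpha$ with $v^\perp\oplus v^\perp$. In constant
curvature, the rotation $v\times$ of both summands commutes with the flow.
Its $\pm i$ eigenbundles split the horizontal one-forms, so
$\sD_1=\sD^+\sD^-$. Here $\sD^\pm$ are entire by \ref{trace}, and are given
by \eqref{Dk} with $\tr\cP_\gamma$ replaced by
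$2e^{\pm i\phi_\gamma}\cosh\ell_\gamma$. A screw motion and its inverse have
the same angle, each measured about its own direction of translation. So we
may again replace $\chi_\theta(\gamma)$ by its real part. This gives
$\sD^-(s)=\overline{\sD^+(\bar s)}$ and proves the claim. By
\eqref{monotone}, $c$ is a real zero of $\sD_1$, and by the claim its order
is even. Hence $P_1(s,\theta,0)=(s-c)^2$.

In particular, the real parameters with $P_0(0)P_1(0)\ne0$ form a nonempty
open subset of $\mathbb R^2$. On this set, \eqref{monotone} says that $P_0$
divides $P_1$ and $P_1$ divides $P_2$. The remainders of these divisions are
holomorphic on $B$, so they vanish identically. This defines $t$ and $Q$,
and \eqref{divisor} follows from \eqref{quotient}.

For $\tau=0$ we have shown that $t=c$, so $Z=GQ$. For small real
$\theta\ne0$, \ref{hyp} shows that $S_0$ vanishes at
$1\pm\sqrt{1-\mu}$, that is, at $c+2$ and $-c$. It also shows that
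$S_1(1\pm c)$ is finite and nonzero. By \eqref{ruelleselberg}, $Z$ vanishes
at the two points $\pm c$, so $Q=s^2-c^2$.

For $\theta=0$ and small real $\tau\ne0$, the function $Z$ has a zero of
order three at $s=0$ by \eqref{choice}. The cubic numerator in
\eqref{divisor} must then be $s^3$. The identities on both axes extend to
complex parameters by holomorphy.
\end{proof}

\section{Length variation and the ordinary value}\label{sec:value}
It remains to show that $t$ crosses zero, and that $e_2$ vanishes when it
does. Both facts come from differentiating the Euler product in $\tau$.

\begin{lemma}\label{variation}
We have $\partial_\tau t(0,0)\ne0$. For small real $\theta\ne0$ and all
$|\tau|<\varepsilon$,
\begin{equation}\label{constancy}
 G(0,\theta,\tau)\,c\,e_2=Z(0,\theta,0)\,t .
\end{equation}
\end{lemma}
\begin{proof}
The first variation of length is
$\partial_\tau\ell_\gamma=-n_\gamma\int_{\gamma^\#}b$, where the integral
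uses $g_\tau$-arclength. Near $s=s_0$, the uniform convergence proved in
Lemma~\ref{holom} lets us differentiate
$\log Z=-\sum_\gamma\chi_\theta(\gamma)e^{-s\ell_\gamma}/n_\gamma$ term by
term. For real parameters this gives
\begin{equation}\label{dlog}
 \frac{\partial_\tau Z}{Z}=-s\,(2W_0-2W_1+W_2),\qquad
 W_k=\sum_\gamma\chi_\theta(\gamma)e^{-s\ell_\gamma}
 \frac{\tr\Lambda^k\cP_\gamma}{\det(\Id-\cP_\gamma)}\int_{\gamma^\#}b .
\end{equation}
Both sides are meromorphic in $s$, by Lemma~\ref{holom} and \ref{weighted},
so the identity holds near $s=0$.

Fix a small real $\theta\ne0$. By \eqref{axis1}, $c\,t\,e_2\ne0$ for $\tau$
in an interval about zero. On that interval $\cR^k_0=0$ for $k=0,1,2$, so
each $W_k$ is holomorphic at $s=0$ by \ref{weighted}. By \eqref{dlog}, the
value $Z(0,\theta,\tau)=G(0,\theta,\tau)\,c\,e_2/t$ is constant there.
Multiplying by $t$ and applying the identity theorem in $\tau$ proves
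\eqref{constancy}.

Now let $\theta=0$, so that $Z=Gs^3/(s-t)$ by \eqref{axis2}. At $\tau=0$ the
left side of \eqref{dlog} is $s^{-1}\partial_\tau t(0,0)+O(1)$. Let $\Pi_k$
be the residue at zero of the resolvent on horizontal $k$-forms. By
\ref{jordan}, $L\Pi_0=L\Pi_1=0$, and $N=L\Pi_2$ has rank one with range
spanned by a form $du$. Comparing coefficients of $s^{-1}$ in \eqref{dlog}
and using \ref{weighted}, we find
\[
 \partial_\tau t(0,0)=\pm\tr^\flat(bN).
\]
Pair horizontal two-forms by
$\langle w,w'\rangle=\int_M\alpha\wedge w\wedge w'$, and let
$J(x,v)=(x,-v)$. The flow preserves the pairing and $J$ reverses the flow,
so the transpose of $e^{-TL}$ is $e^{TL}=J^*e^{-TL}J^*$. Transposition
therefore conjugates the resolvent by $J^*$, and likewise its Laurent
coefficient $-N$. Thus the transpose of $N$ has range spanned by $J^*du$.
This means that $Nw=a\langle w,J^*du\rangle\,du$ for some $a\ne0$. Hence
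\[
 \tr^\flat(bN)=a\int_Mb\,\alpha\wedge du\wedge J^*du ,
\]
which is nonzero by \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{variation} and the implicit function theorem, the equation
$t(\theta,\tau)=0$ has a unique solution $\tau=\sigma_\theta$ near the
origin. It is holomorphic and even in $\theta$, real for real $\theta$, and
vanishes at $\theta=0$. So $\sigma_\theta=O(\theta^2)$.

The functions $c$ and $e_1$ are even in $\theta$. By \eqref{axis1} and
\eqref{axis2}, $c$ vanishes for $\theta=0$ and $e_1$ vanishes on both axes.
Thus
\[
 c=\theta^2H,\qquad e_1=\theta^2\tau E,\qquad H(0,0)=-\kappa/2,
\]
with $H$ and $E$ holomorphic. Fix a small real $\theta\ne0$ and take
$\tau=\sigma_\theta$. Then $t=0$ and $c\ne0$, so \eqref{constancy} forces
$e_2=0$. Formula \eqref{divisor} becomes
\[
 Z(s,\theta,\sigma_\theta)=G(s,\theta,\sigma_\theta)(s-c)(s-e_1).
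\]
This is holomorphic at $s=0$, where its value is
$G\,c\,e_1=O(\theta^4\sigma_\theta)=O(\theta^6)$. On the other hand,
Fried's theorem \ref{hyp} and \eqref{axis1} give
\[
 T_{\chi_\theta}(\Sigma)^2=|Z(0,\theta,0)|=|G(0,\theta,0)|\,c(\theta,0)^2
 \sim\tfrac14\kappa^2|G(0,0,0)|\,\theta^4 .
\]
Therefore
\[
 \frac{|Z_{g_{\sigma_\theta},\chi_\theta}(0)|}{T_{\chi_\theta}(\Sigma)^2}
 =O(\theta^2).
\]
The theorem follows with $g_j=g_{\sigma_{\theta_j}}$ and
$\chi_j=\chi_{\theta_j}$, for any sequence of small nonzero real numbers
$\theta_j\to0$.
\end{proof}

\appendix
\section{The base and the quoted results}\label{app}
\newcounter{quoted}
\renewcommand{\thequoted}{(Q\arabic{quoted})}
\newcommand{\quoted}{\par\smallskip\noindent\refstepcounter{quoted}\thequoted\ }

\paragraph{The manifold and the characters.}
Every symplectic automorphism of the integral first homology of a closed
genus-two surface is induced by a pseudo-Anosov map~\cite{Pap}. Take such a
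map inducing $-\Id$. Its mapping torus $\Sigma$ is hyperbolic by Thurston's
theorem~\cite{Otal}, and the Wang sequence gives
$b_1(\Sigma)=1+\dim\ker(-2\Id)=1$.

Let $\Delta_\theta^{(k)}$ be the Hodge Laplacian of $d_\theta$ on $k$-forms
on $(\Sigma,g_0)$. Since $b_0=b_1=1$, each of $\Delta^{(0)}_\theta$ and
$\Delta^{(1)}_\theta$ has exactly one eigenvalue near zero for small real
$\theta$, and it is simple. Let $\mu$ be the scalar one, with eigenfunction
$f_\theta$ normalized so that $f_\theta\to1$ in $L^2$. As $\omega$ is
coclosed, $\Delta^{(0)}_\theta1=\theta^2|\omega|^2$. Pairing with $f_\theta$
gives $\mu\int f_\theta=\theta^2\int f_\theta|\omega|^2$, so
\begin{equation}\label{mu}
 \mu=\kappa\theta^2+o(\theta^2).
\end{equation}
For small $\theta\ne0$ we thus have $\mu>0$, and $d_\theta f_\theta$ is a
nonzero eigenform with the same eigenvalue. So neither Laplacian has a
kernel. The Hodge star gives the same in degrees two and three, and
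$\chi_\theta$ is acyclic.

\medskip
\paragraph{The trace formula.}
Fix a negatively curved metric. Let $L$ act on sections of a smooth complex
vector bundle over $M$, with $L(fu)=(Xf)u+fLu$. Let $A_\gamma$ be the
transport of $e^{-TL}$ around $\gamma$. For our operator $L$ on horizontal
$k$-forms, $\tr A_\gamma=\chi_\theta(\gamma)\tr\Lambda^k\cP_\gamma$.

\quoted\label{trace}%
(\cite{DZ}; \cite[Theorems~1, 2 and~4]{DG}.) The resolvent
$\int_0^\infty e^{-T(L+s)}\,dT:C^\infty\to\mathcal D'$ continues
meromorphically to $\mathbb C$. Its residue $\Pi(\lambda)$ at $\lambda$ has
finite rank, and its principal part there is
$\sum_{j\ge0}(s-\lambda)^{-j-1}(-L-\lambda)^j\Pi(\lambda)$. The range of
$\Pi(\lambda)$ consists of the distributional sections with wavefront set in
$E_u^*$ that are killed by a power of $L+\lambda$. The function
\[
 \exp\Bigl(-\sum_\gamma\frac{e^{-s\ell_\gamma}\tr A_\gamma}
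 {n_\gamma|\det(\Id-\cP_\gamma)|}\Bigr)
\]
is entire, and its order at $\lambda$ is the rank of $\Pi(\lambda)$.

\quoted\label{weighted}%
(\cite[Theorem~1.1]{SW}.) For $f\in C^\infty(M)$, the sum
\[
 \sum_\gamma\frac{e^{-s\ell_\gamma}\tr A_\gamma}{|\det(\Id-\cP_\gamma)|}
 \int_{\gamma^\#}f
\]
continues meromorphically to $\mathbb C$, with poles only at poles of the
resolvent. For $j\ge0$, the coefficient of $s^{-j-1}$ in its Laurent series
at zero is $\pm\tr^\flat(fL^j\Pi(0))$. Here $\tr^\flat$ is the integral of
the trace of the Schwartz kernel over the diagonal. We do not need the sign.

\medskip
\paragraph{The hyperbolic zeta functions.}
For $\tau=0$, real $\theta$ and $l=0,1$, the Selberg functions are
\begin{equation}\label{selberg}
 S_l(s)=\exp\Bigl(-\sum_\gamma
 \frac{\chi_\theta(\gamma)(2\cos\phi_\gamma)^l\,e^{-s\ell_\gamma}}
 {n_\gamma|1-e^{-\ell_\gamma+i\phi_\gamma}|^2}\Bigr),\qquad\re s>2 .
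\end{equation}
Since $|1-e^{-\ell+i\phi}|^2=1-2e^{-\ell}\cos\phi+e^{-2\ell}$, we have
\begin{equation}\label{ruelleselberg}
 Z(s,\theta,0)=S_0(s)\,S_0(s+2)/S_1(s+1).
\end{equation}

\quoted\label{hyp}%
(\cite{Fried86}; \cite[Theorems~3.15 and~4.8]{BO}.) The function $S_0$ is
entire. Its zeros are the points $1\pm\sqrt{1-\mu'}$, where $\mu'$ runs over
the eigenvalues of $\Delta^{(0)}_\theta$. The function $S_1$ is meromorphic,
with all its zeros and poles on the line $\re s=1$. If $\chi_\theta$ is
acyclic, then $|Z(0,\theta,0)|=T_{\chi_\theta}(\Sigma)^2$.

\medskip
\paragraph{The conformal direction.}
We state the results of~\cite{CDDP} for $b_1(\Sigma)=1$ and $\theta=0$.

\quoted\label{jordan}%
(\cite[Theorem~2 and (1.4)]{CDDP}, summarized in Section~1.1 there.) For the
hyperbolic metric, $\cR^0_0$, $\cR^1_0$ and $\cR^2_0$ have dimensions $1$,
$2$ and $4$. The operator $L$ vanishes on the first two spaces. On the third
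it has rank one, with range spanned by $du$ for a real form $u\in\cR^1_0$.
With $J(x,v)=(x,-v)$, the continuous linear functional
\[
 I(b)=\int_Mb\,\alpha\wedge du\wedge J^*du
\]
on $C^\infty(\Sigma;\mathbb R)$ is not identically zero.

\quoted\label{generic}%
(\cite[Theorem~1]{CDDP}.) There is an open dense set
$\mathscr O\subset C^\infty(\Sigma;\mathbb R)$ such that, for each
$b\in\mathscr O$ and all sufficiently small real $\tau\ne0$, the untwisted
zeta function of $e^{-2\tau b}g_0$ has order $4-b_1(\Sigma)=3$ at zero.

\smallskip
By \ref{jordan} and \ref{generic}, the set $\{b\in\mathscr O:I(b)\ne0\}$ is
open and nonempty. Finite sums of real Laplace eigenfunctions are real
analytic and dense in $C^\infty(\Sigma;\mathbb R)$. We can therefore fix a
real analytic $b$ with
\begin{equation}\label{choice}
 I(b)\ne0,\qquad\ord_{s=0}Z(s,0,\tau)=3\quad
 \text{for small real }\tau\ne0 .
\end{equation}

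\end{document}
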